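\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\dist{\mathrm{dist}}
\def\cost{\mathrm{Cost}}
\def\opt{\mathrm{OPT}}
\def\dtr{\mathrm{dtr}}
\def\cP{\mathcal{P}}

\title{Universal Steiner Trees by Pruning Nearest Neighbor Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by networks that must be built before their users are known, we study the Universal Steiner Tree (UST) problem. Given a weighted graph on $n$ vertices with a root, the goal is to find one spanning tree that connects {\em every} set of terminals to the root almost as cheaply as the best Steiner tree for that set. The best stretch previously known to us for general graphs is $O(\log^7 n)$.

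We reduce the stretch to $O(\log^4 n)$. The method has two steps. First, every cluster of a partition independently finds a path to its nearest target. Second, these paths are pruned until each cluster is crossed by just one of them, and we show that afterwards a route changes paths only $O(\log n)$ times. The resulting tree is also $O(\log^4 n)$-competitive for all demands and all concave edge costs at once.

Finally, we show that the loss in the pruning step is unavoidable. This determines the optimal distortion for the cluster aggregation problem with $\kappa$ clusters: it is $\Theta(\log\kappa)$.
\end{abstract}

\section{Introduction}

The Steiner tree problem is the following: given a weighted graph $G$, a root $r$ and a set $S$ of terminals, find the lightest subgraph that connects $S$ to $r$. In applications such as multicast and data aggregation the set $S$ changes all the time, while the network is expensive to change. One would then like to fix a single spanning tree $T$, and to serve each $S$ by the paths of $T$ from $S$ to $r$. This is the {\em Universal Steiner Tree} (UST) problem of Jia, Lin, Noubir, Rajaraman and Sundaram~\cite{JLNRS}. The {\em stretch} of $T$ is the worst ratio, over all $S$, between the weight of these paths and the optimum.

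When $G$ is a complete metric graph, stretch $O(\log^4 n/\log\log n)$ was obtained in~\cite{JLNRS} and $O(\log^2 n)$ in~\cite{GHR}. A lower bound of $\Omega(\log n)$ is also known; see~\cite{BCK}. General graphs are harder, since two routes that meet at a vertex have to continue together. Busch, Dutta, Radhakrishnan, Rajaraman and Srinivasagopalan~\cite{BDRRS} obtained stretch $2^{O(\sqrt{\log n})}$. The first polylogarithmic bound, $O(\log^7 n)$, is due to Busch, Chen, Filtser, Hathcock, Hershkowitz and Rajaraman~\cite{BCFHHR}, and we know of no later improvement.

Both papers use a hierarchy of partitions into connected clusters. The hierarchy of~\cite{BCFHHR} is built by repeatedly solving the {\em cluster aggregation} problem, in which whole clusters must be assigned to portals without sending any vertex much farther than its nearest portal. They solve it with distortion $O(\log\kappa)$, where $\kappa$ is the number of clusters. A smaller distortion would directly improve the stretch, which raises the question of whether $O(\log\kappa)$ is optimal. The problem is defined in Section~\ref{ss:agg}.

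\subsection{Our results}
Our main result is that every weighted graph has a universal Steiner tree of stretch $O(\log^4 n)$, which can be found in expected polynomial time. In Section~\ref{s:concave} we show that the same tree solves a more general problem. It is $O(\log^4 n)$-competitive for routing any demands to the root under any concave cost function, although it depends on neither.

We also settle the cluster aggregation problem. We give instances, with only two portals, on which every solution has distortion $\Omega(\log\kappa)$. Thus the upper bound of~\cite{BCFHHR} is tight. We are not aware of an earlier matching lower bound.

We do not determine the optimal stretch of UST itself. A gap remains between our $O(\log^4 n)$ and the lower bound of $\Omega(\log n)$.

\subsection{Our techniques}
Our method resembles the approach of Indyk, Kleinberg, Mahabadi and Yuan~\cite{IKMY} to simultaneous nearest neighbor search. They answer all queries independently, discard everything except these answers, and restore consistency by letting a query borrow the answer of a neighbor. The loss is called the {\em pruning gap}. Their analysis also exploits the fact that a known rounding guarantee holds for any assignment, and not only for the optimal one.

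In our setting a query is a cluster, and its answer is a shortest path to the nearest target. Answers are inconsistent when they cross the same cluster. We keep prefixes of some of the paths, called {\em lanes}, so that each cluster is crossed by only one lane, and the vertices of the cluster borrow that lane. The pruning gap is the number of times a route must change lanes. We bound it by $O(\log n)$ using an argument modeled on the analysis of Luby's independent set algorithm~\cite{Luby,MRSZ}.

This lemma is used twice. Going up, it builds the hierarchy. Here we follow~\cite{BCFHHR}, who combine cluster aggregation with the exponential shifts of~\cite{MPX,Filtser}. The point is that the guarantee of the shifts holds for any assignment of vertices to approximately nearest hubs.

Going down, the lemma turns the hierarchy into a tree, and this is where most of the gain arises. Suppose that consecutive diameters have ratio $\gamma$, and that a ball $\alpha$ times smaller than the diameter meets at most $\tau$ clusters. The conversion of~\cite{BDRRS} gives stretch $O(\alpha^2\tau^2\gamma\log n)$, and~\cite{BCFHHR} achieves $\alpha,\tau=O(\log n)$ and $\gamma=O(\log^2 n)$. In our tree all routes leave a cluster along a single path, so each level costs only $O(\alpha\tau\gamma)$. Finally, the levels use independent shifts, so the values of $\tau$ at a given vertex {\em sum} to $O(\log n)$ over all relevant levels. The total is $O(\alpha\gamma\log n)=O(\log^4 n)$.

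\section{Definitions and Preliminaries}
Let $G=(V,E,w)$ be a connected graph with $n\ge2$ vertices and root $r$, scaled so that all edge weights are at least $1$. We write $\dist$ for its metric, $B(v,\rho)$ for closed balls, and $\dist_A$ for the metric of the induced subgraph $G[A]$. The {\em strong diameter} of $A$ is its diameter under $\dist_A$.

\begin{definition}
The {\em route} of $v$ in a spanning tree $T$ is the path of $T$ from $v$ to $r$. For $S\subseteq V$, let $\cost(T,S)$ be the weight of the union of the routes of $S$, and let $\opt(S)$ be the least weight of a subtree of $G$ containing $S\cup\{r\}$. The tree $T$ has {\em stretch} $\rho$ if $\cost(T,S)\le\rho\cdot\opt(S)$ for all $S$.
\end{definition}

We fix the parameters
\[
R=\lceil 64\ln n\rceil+1,\qquad L=\lceil\log_2 n\rceil+3,\qquad \Lambda=\ln(4nL)+4,\qquad \gamma=4(\Lambda+1)(R+1).
\]
Thus $R,L,\Lambda=O(\log n)$ and $\gamma=O(\log^2 n)$. Level $j$ has two scales,
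\[
\Delta_j=\gamma^j\qquad\text{and}\qquad \sigma_j=\frac{\Delta_j}{2(\Lambda+1)},
\]
and we note that $\sigma_{j+1}=2(R+1)\Delta_j$. Let $J\ge1$ be the least integer for which $\Delta_J$ is at least the diameter of $G$.

\begin{definition}
Given {\em shifts} $\delta:V\to\mathbb{R}\cup\{-\infty\}$, not all infinite, let $\phi(v)=\max_x(\delta_x-\dist(x,v))$. A vertex $x$ is a {\em hub} if $\phi(x)=\delta_x$.
\end{definition}

\noindent The function $\phi$ is $1$-Lipschitz. If $x$ attains the maximum for $v$, then $\phi(u)=\delta_x-\dist(x,u)$ for every $u$ on a shortest path from $v$ to $x$. Hence $x$ is a hub, and $\phi$ grows at unit rate along the path. We call $x$ a {\em nearest hub} of $v$.

Each level $1\le j<J$ has its own shifts $\delta^j$ and function $\phi_j$. We count the candidates at $v$ by
\[
\tau_j(v)=\big|\{x:\ \delta^j_x-\dist(x,v)\ge\phi_j(v)-3\sigma_j\}\big|,
\]
and we put $\tau_0(v)=1$.

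\begin{lemma}\label{lem:shifts}
In expected polynomial time one can choose shifts with $0\le\delta^j_x\le\Lambda\sigma_j$ such that $\tau_j(r)=1$ for all $j$, and $\sum_{j\in I}\tau_j(v)=O(\log n)$ for every vertex $v$ and every set $I$ of at most $L$ consecutive levels.
\end{lemma}
\begin{proof}
Put $\delta^j_r=\Lambda\sigma_j$. For $x\ne r$, draw $\delta^j_x$ independently from the exponential distribution with mean $\sigma_j$. Split the levels into blocks of at most $L$ consecutive levels, all but the last of size exactly $L$, and fix a block. With probability at least $1-nLe^{-(\Lambda-4)}=3/4$, all its shifts with $x\neq r$ are at most $(\Lambda-4)\sigma_j$. In that case $\tau_j(r)=1$.

Define $\tau'_j(v)$ like $\tau_j(v)$, but leaving $r$ out of both the maximum and the count. Then $\tau_j(v)\le1+\tau'_j(v)$. We bound $\tau'_j(v)$ as in~\cite{MPX}. Among the values $\delta^j_x-\dist(x,v)$ with $x\ne r$, condition on the $(t+1)$-st largest value $y$ and on the set of $t$ vertices above it. By memorylessness, each of these $t$ values exceeds $y+3\sigma_j$ independently with probability at least $e^{-3}$. If one of them does, then $\tau'_j(v)\le t$. Hence $\Pr[\tau'_j(v)>t]\le(1-e^{-3})^t$, which gives $\mathbb{E}[1.01^{\tau'_j(v)}]\le2$.

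The levels are independent, so the sum of $\tau'_j(v)$ over the block exceeds $t$ with probability at most $2^L\cdot1.01^{-t}$. This is at most $1/(4n)$ for a suitable $t=O(\log n)$. Thus with probability at least $1/2$ the block satisfies all of these conditions for all $v$, and we resample it until it does. Every $I$ lies within two blocks, apart from level $0$.
\end{proof}

\subsection{Cluster Aggregation Problem}\label{ss:agg}
In the {\em cluster aggregation} problem~\cite{BDRRS,BCFHHR} we are given a partition of $V$ into $\kappa$ clusters of strong diameter at most $\Delta$, and a set $P\subseteq V$ of portals. A solution assigns each cluster to a portal. The union $A$ of the clusters assigned to $p$ is called its {\em group}; if it is nonempty, it must be connected and contain $p$. The {\em detour} of $v\in A$ is
\[
\dtr(v)=\dist_A(v,p)-\dist(v,P),
\]
and the {\em distortion} of the solution is $\max_v\dtr(v)/\Delta$. Distortion $O(\log\kappa)$ is always achievable~\cite{BCFHHR}. We do not use this as a black box, since we need more structure than it provides. It will follow again from Corollary~\ref{cor:agg}.

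\section{Pruned Nearest Neighbor Paths Algorithm}
The algorithm first builds nested partitions $\cP_0,\dots,\cP_J$ from the bottom up. It then grows sets $H_J\subseteq\dots\subseteq H_0$ from the top down, and a vertex receives its parent in the tree when it first enters one of these sets. Both phases use the pruning step of Section~\ref{ss:prune}. The details appear in Algorithm~\ref{alg:ust}.

\begin{algorithm}[!h]
\caption{Universal Steiner Tree Algorithm}\label{alg:ust}
\textbf{Input} A weighted graph $G$ with root $r$\\
\textbf{Output} A parent for every vertex other than $r$
\begin{algorithmic}[1]
\STATE Choose shifts by Lemma~\ref{lem:shifts}. Let $\cP_0$ consist of the singletons, and let $\cP_J=\{V\}$.
\FOR{$j=1$ \TO $J-1$}
\STATE Merge the clusters of $\cP_{j-1}$ into $\cP_j$ by Corollary~\ref{cor:agg}, using the shifts $\delta^j$.
\ENDFOR
\STATE $H_J\leftarrow\{r\}$
\FOR{$j=J-1$ \textbf{down to} $0$}
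\STATE $H_j\leftarrow H_{j+1}$
\FOR{each $A\in\cP_{j+1}$}
\STATE Among the clusters of $\cP_j$ inside $A$, call those that meet $H_{j+1}$ root clusters.
\STATE For each other cluster $C\subseteq A$, let $P_C$ be a shortest path in $G[A]$ from a vertex of $C$ to $H_{j+1}\cap A$.
\STATE Prune these paths by Lemma~\ref{lem:prune}. Add the bodies of the lanes to $H_j$, and let the parent of each body vertex be its successor on the lane.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

Section~\ref{ss:prune} bounds the pruning gap. Section~\ref{ss:hier} analyzes the hierarchy, and Section~\ref{ss:tree} analyzes the tree. Together they give the following theorem.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:ust} runs in expected polynomial time and outputs a spanning tree of stretch $O(\log^4 n)$.
\end{theorem}

\subsection{Bounding the pruning gap}\label{ss:prune}
The {\em body} of a directed path consists of all its vertices except the last.

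\begin{lemma}\label{lem:prune}
Let the vertices of a graph be partitioned into at most $n$ clusters, some of which are called {\em root clusters}. For each other cluster $C$, let $P_C$ be a path that starts in $C$ and ends in a root cluster. In expected polynomial time one can select prefixes of some of these paths, called {\em lanes}, and give them ranks in $\{1,\dots,R\}$ so that:
\begin{itemize}
\item[(a)] A root cluster meets no body of a lane. Every other cluster meets the body of exactly one lane, called its {\em owner}.
\item[(b)] The last vertex of a lane lies in a root cluster, or in a cluster whose owner has smaller rank.
\end{itemize}
\end{lemma}
\begin{proof}
We proceed in rounds, and the lanes selected in round $i$ get rank $i$. A cluster is {\em taken} if it is a root cluster or already has an owner. At the start of a round, for each untaken cluster $C$, let $Q_C$ be the prefix of $P_C$ that ends at its first vertex in a taken cluster. The {\em conflict graph} has the untaken clusters as vertices. Two of them, $C$ and $X$, are adjacent if some cluster meets the bodies of both $Q_C$ and $Q_X$.

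Order the untaken clusters at random, and select $Q_X$ whenever $X$ precedes all of its neighbors. No two selected paths conflict, and their bodies avoid the taken clusters. So (a) and (b) hold once all clusters are taken, and it remains to bound the number of rounds.

The paths $Q_C$ only get shorter, so the conflict graph never gains an edge. Suppose it has $m>0$ edges. We claim that a round destroys at least $m/16$ of them in expectation.

Fix $C$ of degree $a_C>0$. For a neighbor $X$, let $t(X)$ be the first position on $Q_C$ whose cluster meets the body of $Q_X$. If $Q_X$ is selected, then this cluster becomes taken. Afterwards either $C$ is taken, or the body of $Q_C$ has only positions before $t(X)$. In both cases every edge $CY$ with $t(Y)\ge t(X)$ is destroyed.

Let $b_C$ be the number of neighbors $X$ of $C$ with $a_X\le a_C$. For each of them, consider the event that $X$ comes first in the union of the closed neighborhoods of $X$ and $C$. This event has probability at least $1/(a_X+a_C)\ge1/(2a_C)$, and it implies that $Q_X$ is selected. These $b_C$ events are disjoint. Listing the $b_C$ neighbors by decreasing $t(X)$, we see that the $s$-th event destroys at least $s$ edges at $C$. So the expected number of edges destroyed at $C$ is at least
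\[
\sum_{s=1}^{b_C}\frac{s}{2a_C}\ge\frac{b_C^2}{4a_C}.
\]
Each edge is counted from at most two ends. Also $\sum_C b_C\ge m$ and $\sum_C a_C=2m$. By the Cauchy--Schwarz inequality, the expected total is at least
\[
\frac18\sum_C\frac{b_C^2}{a_C}\ge\frac18\cdot\frac{(\sum_C b_C)^2}{\sum_C a_C}\ge\frac m{16},
\]
as claimed.

Hence a random order destroys at least $m/32$ edges with probability at least $1/32$, and we resample the order until it does. Initially $m<n^2$, so no edge remains after $\lceil64\ln n\rceil$ rounds. One more round selects all remaining paths, and then every cluster is taken.
\end{proof}

A {\em guided walk} from $v$ moves inside the current cluster to a vertex of its owner's body, and then follows that lane to its last vertex. It repeats this until it is in a root cluster, and finishes with one more move inside that cluster. By (b), it makes at most $R+1$ moves inside clusters.

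Suppose that each of these moves has length at most $\ell$. Let $h$ be a $1$-Lipschitz function that decreases at unit rate along every lane. The moves increase $h$ by at most $(R+1)\ell$ in total. So if the walk ends at $z$, its parts on lanes have total length at most $h(v)-h(z)+(R+1)\ell$. Therefore
\begin{equation}\label{eq:walk}
\text{length of the walk}\ \le\ h(v)-h(z)+2(R+1)\ell.
\end{equation}

\begin{corollary}\label{cor:agg}
Given shifts $\delta$ and a partition of $V$ into clusters of strong diameter at most $\Delta$, one can merge the clusters into groups so that every group $A$ contains a hub $x$ with
\[
\dist_A(v,x)\le\delta_x-\phi(v)+2(R+1)\Delta\qquad\text{for all }v\in A.
\]
\end{corollary}
\begin{proof}
The root clusters are those that contain a hub, and we choose one hub in each. For every other cluster $C$, let $P_C$ be a shortest path from a vertex of $C$ to a nearest hub of that vertex. Apply Lemma~\ref{lem:prune}. Each root cluster starts a group. Every other cluster joins the group of the cluster in which its owner ends, which is well defined by (b).

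All clusters owned by one lane are in the same group, so guided walks do not leave their group. Take a guided walk from $v$ to the chosen hub $x$ of its group that uses shortest paths inside clusters. Now apply~\eqref{eq:walk} with $h=-\phi$ and $\ell=\Delta$, recalling that $\phi(x)=\delta_x$.
\end{proof}

\noindent Giving shift $0$ to the portals and $-\infty$ to all other vertices yields cluster aggregation with distortion $2(R+1)$. This is $O(\log\kappa)$, because in Lemma~\ref{lem:prune} we may replace $n$ by the number of clusters.

\subsection{The hierarchy}\label{ss:hier}

\begin{lemma}\label{lem:hier}
The clusters of $\cP_j$ have strong diameter at most $\Delta_j$. For $j<J$, every ball $B(v,\sigma_j)$ meets at most $\tau_j(v)$ clusters of $\cP_j$.
\end{lemma}
\begin{proof}
The cases $j=0$ and $j=J$ are immediate, since $\sigma_0<1$ and by the choice of $J$. For the other levels we use induction. Let $A\in\cP_j$ have hub $x$, and let $u\in A$. Since $2(R+1)\Delta_{j-1}=\sigma_j$, Corollary~\ref{cor:agg} gives
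\[
\dist_A(u,x)\le\delta^j_x-\phi_j(u)+\sigma_j.
\]
We have $\delta^j_x\le\Lambda\sigma_j$ and $\phi_j(u)\ge\delta^j_u\ge0$. So $A$ has strong diameter at most $2(\Lambda+1)\sigma_j=\Delta_j$. If moreover $u\in B(v,\sigma_j)$, then
\[
\delta^j_x-\dist(x,v)\ \ge\ \delta^j_x-\dist(x,u)-\sigma_j\ \ge\ \phi_j(u)-2\sigma_j\ \ge\ \phi_j(v)-3\sigma_j.
\]
Thus $x$ is counted by $\tau_j(v)$. Distinct clusters have distinct hubs, which proves the second claim.
\end{proof}

For a subtree $K$ of $G$ that contains $r$, let $N_j(K)$ be the number of clusters of $\cP_j$ that avoid $r$ and have a vertex within distance $\sigma_j/2$ of a vertex of $K$.

\begin{lemma}\label{lem:count}
If $K$ has weight $W$, then $\sum_{j<J}N_j(K)\,\Delta_{j+1}=O(\log^4 n)\cdot W$.
\end{lemma}
\begin{proof}
We distinguish three kinds of levels.

\noindent\textbf{Case 1:} $\sigma_j\ge2W$. All vertices within distance $\sigma_j/2$ of $K$ lie in $B(r,\sigma_j)$. This ball meets only the cluster of $r$, as $\tau_j(r)=1$. Hence $N_j(K)=0$.

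\noindent\textbf{Case 2:} $\Delta_{j+1}\le W/n$. Since $N_j(K)\le n$, these levels contribute at most $2W$ in total.

\noindent\textbf{Case 3:} the remaining levels. They satisfy $W/(n\gamma)<\Delta_j<\gamma W$, so they form a set $I$ of at most $L$ consecutive levels. View an Euler tour of $K$ as a circle of length $2W$. For a point $t$ of the circle, let $\nu(t)$ be the vertex whose occurrence on the circle is nearest to $t$.

Let $C$ be counted by $N_j(K)$. Then $C$ has a vertex within distance $\sigma_j/2$ of a vertex of $K$, which occurs at some point $t_0$. If $t$ is within $\sigma_j/4$ of $t_0$ on the circle, then $\nu(t)$ occurs within $\sigma_j/4$ of $t$, and so $C$ meets $B(\nu(t),\sigma_j)$. These points $t$ form an arc of length $\sigma_j/2$, because $\sigma_j<2W$. By Lemma~\ref{lem:hier},
\[
N_j(K)\cdot\frac{\sigma_j}{2}\le\int\tau_j(\nu(t))\,dt.
\]
Since $\Delta_{j+1}=2\gamma(\Lambda+1)\sigma_j$, Lemma~\ref{lem:shifts} gives
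\[
\sum_{j\in I}N_j(K)\,\Delta_{j+1}\ \le\ 4\gamma(\Lambda+1)\int\sum_{j\in I}\tau_j(\nu(t))\,dt\ =\ O(\gamma\Lambda\log n)\cdot W.\qedhere
\]
\end{proof}

\subsection{The tree}\label{ss:tree}
By property (a) and downward induction, every cluster of $\cP_j$ meets $H_j$. So the paths in line 10 exist, and $H_0=V$. The bodies added at level $j$ are disjoint from each other and from $H_{j+1}$. Hence every vertex other than $r$ receives exactly one parent. For now, the route of $v$ means the walk obtained by following parents.

\begin{lemma}\label{lem:route}
Let $v\in C\in\cP_j$. The route of $v$ reaches $H_j$. Up to its first vertex in $H_j$, it stays inside $C$ and has length at most $2\Delta_j$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $v\in A\in\cP_{j+1}$, and consider the lanes built inside $A$. In a root cluster, the vertices of $H_j$ are exactly those of $H_{j+1}$. In any other cluster of $\cP_j$ inside $A$, they all lie on the body of its owner.

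By the induction hypothesis, from any vertex of one of these clusters the route moves inside the cluster to $H_j$, over a length of at most $2\Delta_j$. If the cluster is not a root cluster, the route then follows the owner to its last vertex, and the same argument applies from there. So the route begins with a guided walk inside $A$ that ends in $H_{j+1}$.

Apply~\eqref{eq:walk} in $G[A]$, with $h=\dist_A(\cdot,H_{j+1}\cap A)$ and $\ell=2\Delta_j$. The length of this walk is at most
\[
\Delta_{j+1}+4(R+1)\Delta_j=\Delta_{j+1}+2\sigma_{j+1}\le2\Delta_{j+1}.\qedhere
\]
\end{proof}

Taking $j=J$ shows that every route reaches $r$, so the output is a spanning tree $T$. For $0\le j<J$, let the {\em $j$-th part} of a route run from its first vertex in $H_j$ to its first vertex in $H_{j+1}$. Every route is the concatenation of its parts. The next lemma is the reason for allowing only one owner per cluster.

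\begin{lemma}\label{lem:single}
For every $j<J$ and $C\in\cP_j$ there is a path $\pi_C$ in $T$, of length at most $2\Delta_{j+1}$, that contains the edges of the $j$-th part of the route of every $v\in C$. If $r\in C$, then $\pi_C$ has no edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:route}, the $j$-th part of the route of $v\in C$ starts in $C\cap H_j$. If $C$ is a root cluster at level $j$, as is the case when $r\in C$, then this vertex is already in $H_{j+1}$ and the part has no edges.

Otherwise let $y$ be the first vertex of the owner of $C$ that lies in $C$, and let $\pi_C$ be the $j$-th part of the route of $y$. This path follows the owner to its end, so it visits every vertex of $C\cap H_j$. Hence the $j$-th part for each $v\in C$ is a suffix of $\pi_C$. The length bound is Lemma~\ref{lem:route} at level $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be an optimal Steiner tree for $S$. By Lemma~\ref{lem:single}, the routes of $S$ are covered by the paths $\pi_C$ of the clusters that meet $S$ and avoid $r$. At level $j$ there are at most $N_j(K)$ such clusters. By Lemma~\ref{lem:count},
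\[
\cost(T,S)\le\sum_{j<J}2\Delta_{j+1}N_j(K)=O(\log^4 n)\cdot\opt(S).
\]
The number of levels is at most logarithmic in the diameter, and each level takes expected polynomial time.
\end{proof}

\section{Lower bound}
In this section we show that the logarithmic loss in Corollary~\ref{cor:agg} is necessary for every algorithm. The instance encodes a game in which two portals compete for one cluster at a time, and the winner always increases its detour.

\begin{theorem}\label{thm:lower}
For every $m\ge1$ there is a cluster aggregation instance with two portals, $2^{m+1}$ vertices and $\kappa=2^m+1$ clusters on which every solution has distortion at least $m/2$.
\end{theorem}
\begin{proof}
The portals $a$ and $b$ are singleton clusters of {\em height} $0$. For every string $s$ over $\{a,b\}$ of length less than $m$ there is a cluster $C_s=\{x_s,y_s\}$. Its two vertices have height $(|s|+1)m$ and are joined by an edge of weight $1$. Thus $\Delta=1$.

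Each string $s$ of length at most $m$ has two {\em anchors} $\alpha_s$ and $\beta_s$, defined by
\[
(\alpha_\emptyset,\beta_\emptyset)=(a,b),\qquad
(\alpha_{sa},\beta_{sa})=(y_s,\beta_s),\qquad
(\alpha_{sb},\beta_{sb})=(\alpha_s,x_s).
\]
For $|s|<m$ we add the edges $x_s\alpha_s$ and $y_s\beta_s$. Each is weighted by the difference of the heights of its ends, which is at least $m$. These are the only descending edges at $x_s$ and $y_s$. The distance from a vertex to $\{a,b\}$ equals its height. A path from $v$ to a portal that ascends at some step is longer than the height of $v$ by at least $2m$.

Suppose that some solution has all detours below $m/2$. Then a shortest path inside a group, from a vertex to its portal, never ascends. In particular, $a$ and $b$ are assigned to themselves. We claim that for each $0\le i\le m$ there is a string $s$ of length $i$ such that
\[
\alpha_s\text{ is assigned to }a,\qquad \beta_s\text{ is assigned to }b,\qquad \dtr(\alpha_s)+\dtr(\beta_s)=i.
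\]
The empty string works for $i=0$. Given $s$ of length $i<m$, there are two cases.

\noindent\textbf{Case 1:} $C_s$ is assigned to $a$. Then $\beta_s$ is outside its group, so the shortest path from $y_s$ to $a$ inside the group begins with $y_s,x_s,\alpha_s$. Hence $\dtr(y_s)=\dtr(\alpha_s)+1$, and the string $sa$ satisfies the claim.

\noindent\textbf{Case 2:} $C_s$ is assigned to $b$. Symmetrically, $\dtr(x_s)=\dtr(\beta_s)+1$, and $sb$ satisfies the claim.

For $i=m$, one of the two anchors has detour at least $m/2$, which is a contradiction.
\end{proof}

\begin{corollary}
The optimal worst-case distortion of cluster aggregation with $\kappa$ clusters is $\Theta(\log\kappa)$. In particular, the bound $R=O(\log n)$ in Lemma~\ref{lem:prune} is optimal up to a constant factor.
\end{corollary}

\section{Concave costs}\label{s:concave}
We now let each vertex $v$ send a demand $q_v\ge0$ to the root. For a spanning tree $T'$, let $F_{T'}(e)$ be the total demand whose routes use $e$. For a concave nondecreasing function $f$ with $f(0)=0$, put
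\[
\cost_f(T',q)=\sum_{e\in T'}w(e)\,f(F_{T'}(e)).
\]
Steiner tree is the case where $q$ is the indicator of $S$ and $f(x)=\min(x,1)$. The reduction to truncated linear functions used below is standard; see~\cite{GE}.

\begin{theorem}
The tree $T$ of Algorithm~\ref{alg:ust} satisfies $\cost_f(T,q)\le O(\log^4 n)\cdot\cost_f(T^*,q)$ for all $q$, all such $f$, and all spanning trees $T^*$.
\end{theorem}
\begin{proof}
On the finitely many flow values of $T$ and $T^*$, the function $f$ agrees with a nonnegative combination of functions $\min(x,M)$ with $M>0$. So we may assume that $f(x)=\min(x,M)$.

Flows increase toward the root. Hence $r$ and the edges of $T^*$ with flow at least $M$ form a subtree $K$, say of weight $W$. Every other edge of $T^*$ pays for its entire flow, and so
\[
\cost_f(T^*,q)\ge MW+\sum_v q_v\,\dist(v,K).
\]
Write $q(C)$ for the total demand in $C$. Since $f$ is monotone and subadditive, Lemma~\ref{lem:single} gives
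\[
\cost_f(T,q)\le\sum_{j<J}\ \sum_{C\in\cP_j:\,r\notin C}2\Delta_{j+1}\min(q(C),M).
\]
For the clusters counted by $N_j(K)$ we bound the minimum by $M$. By Lemma~\ref{lem:count}, they contribute $O(\log^4 n)\cdot MW$.

For the other clusters we bound it by $q(C)$. A vertex $v$ lies in such a cluster only at levels with $\sigma_j<2\,\dist(v,K)$. Summing a geometric series, it contributes $O(\gamma\Lambda)\,q_v\,\dist(v,K)=O(\log^3 n)\,q_v\,\dist(v,K)$. Adding the two bounds proves the theorem.
\end{proof}

\end{document}
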